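# The number of Hadamard matrices: local automorphisms and a conjecture of Ferber, Jain and Zhao

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h(n)$ be the number of Hadamard matrices of order $n$. Ferber, Jain and Zhao conjectured that $h(n)=2^{O(n\log n)}$, and raised the weaker problem of proving $h(n)\le 2^{o(n^2)}$. We settle both questions. The local-automorphism method of Krotov and Avgustinovich gives $h(n)\ge 2^{\frac14 n\log^2 n}$ for all powers of two $n\ge256$, so the conjecture is false. A separate entropy argument proves $h(n)\le 2^{o(n^2)}$.

## 1. Introduction

A Hadamard matrix of order $n$ is a matrix $M\in\{\pm1\}^{n\times n}$ with $MM^T=nI$. Two such matrices are *equivalent* if they differ by signed permutations of rows and columns. Logarithms and entropies are in base 2.

### Previous results

The references are quoted from memory, and the bounds below are the best I know.

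**Lower bounds.** If one Hadamard matrix of order $n$ exists, permuting its rows gives $h(n)\ge 2^{\Omega(n\log n)}$. Large families of inequivalent Hadamard matrices and designs were constructed by Jungnickel [4], Kantor [5], Lam, Lam and Tonchev [6], and Merchant [7], by gluing smaller objects along a permutation. The resulting bounds have the form $2^{O(n\log n)}$.

**Upper bounds.** Linear algebra gives $h(n)\le 2^{\binom{n+1}{2}}$; see de Launey and Levin [3]. Ferber, Jain and Zhao [2] proved that $h(n)\le 2^{(1-c)n^2/2}$ for a small absolute constant $c>0$ and all large $n$. They also made the following conjecture.

**Conjecture [2].** For $n$ divisible by 4, $h(n)=2^{O(n\log n)}$.

They noted that even an upper bound $2^{o(n^2)}$ would be very interesting.

### New results

**Theorem 1.** Suppose that a Hadamard matrix of order $m\ge1$ exists, and let $n=2^km\ge256$ with $k\ge 0$. Then
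$$\log h(n)\ \ge\ \frac n4\left(\log^2 n-\log^2 m\right)\ \ge\ \frac k4\,n\log n .$$
In particular, $h(n)\ge 2^{\frac14n\log^2n}$ for every power of two $n\ge256$.

Thus the conjecture fails along every sequence of such orders with $k\to\infty$.

An equivalence class has at most $(2^nn!)^2\le n^{2n}$ members when $n\ge6$. So for $n=2^k$ there are at least $2^{(1/4-o(1))n\log^2n}$ inequivalent Hadamard matrices. Normalizing them gives at least as many nonisomorphic symmetric $2$-$(n-1,\frac n2-1,\frac n4-1)$ designs.

**Theorem 2.** There is an absolute constant $C$ such that, for all large $n$,
$$h(n)\le 2^{\,Cn^2(\log L)/L},\qquad\text{where } L=\log\log n .$$
In particular, $h(n)\le2^{o(n^2)}$.

Theorem 1 is the application of the idea of Krotov and Avgustinovich [1]. Theorem 2 uses different tools, which are credited in Section 3.

## 2. The lower bound

### 2.1 Local automorphisms

In [1], the Hamming code is split into nested components. An isometry that preserves the neighbourhood of a component can be applied to that component alone, and the code stays perfect. These *local automorphisms* are chosen independently for all components at all levels. The resulting codes are counted by choosing coset representatives and recovering the choices from the top level down.

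For Hadamard matrices, take a component to be a block $C$ of columns, and take its neighbourhood to be $CC^T$. A square sign matrix is Hadamard exactly when the neighbourhoods of its blocks sum to $nI$. A signed row permutation that preserves $CC^T$ may therefore be applied to $C$ alone.

If $A$ and $B$ are Hadamard of order $s$, the two column halves of the classical doubled matrix
$$\begin{pmatrix}A&B\\A&-B\end{pmatrix}\qquad\text{have neighbourhoods}\qquad s\begin{pmatrix}I&\pm I\\ \pm I&I\end{pmatrix}.$$
So $\mathrm{diag}(g,g)$ is a local automorphism of either half, for every signed permutation matrix $g$. In Sylvester's matrix the halves split again, which gives a binary tree of components.

At a node of order $2s$, consider the signed permutations modulo the stabilizer of the two neighbourhoods below it. These cosets correspond to signed perfect matchings of the $2s$ rows, and they play the role of the sets $\mathcal D^t$ in [1].

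A single doubling with a permutation is the kind of step used in [4–7]. The gain here comes from choosing independently at every node, as in [1], while losing very little to repeated representations.

### 2.2 Counting

**Lemma 3.** For every $s\ge1$,
$$h(2s)\ \ge\ \frac{(2s)!^2}{(4s-2)\,s!^3}\;h(s)^2 .$$

*Proof.* Choose the following data.

1. A set $S\subset\{1,\dots,2s\}$ of $s$ column indices with $1\in S$. There are $\frac12\binom{2s}{s}$ choices.
2. A perfect matching $\{u_i,v_i\}_{i=1}^s$ of the row indices, with a sign $\sigma_i$ on each pair. We label the pairs so that $u_i<v_i$ and $1=u_1<\dots<u_s$. There are $(2s)!/s!$ choices.
3. Hadamard matrices $A,B$ of order $s$, with rows $A_i,B_i$. There are $h(s)^2$ choices.

Write $(a\mid b)$ for the vector with $a$ in the positions $S$ and $b$ in the other positions, each in increasing order. Define $M$ by its rows:
$$M_{u_i}=(A_i\mid B_i),\qquad M_{v_i}=\sigma_i\,(A_i\mid -B_i).$$
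Rows from different pairs are orthogonal on $S$ and on its complement. Rows from the same pair have inner product $\sigma_i(s-s)=0$. Hence $M$ is Hadamard.

We claim that $M$ and $v_1$ determine all the data. The entrywise product of rows $1$ and $v_1$ equals $\sigma_1$ on $S$ and $-\sigma_1$ elsewhere. Since $1\in S$, this determines $S$. Two distinct rows are matched exactly when their restrictions to $S$ agree up to sign, because distinct rows of $A$ are orthogonal. This determines the matching and its signs. The rows $u_i$ then give $A$ and $B$.

So each $M$ arises at most $2s-1$ times. Dividing the number of choices by $2s-1$ proves the lemma. ∎

As a check, starting from $h(1)=2$, the lemma gives $8$, $768$ and $4\,954\,521\,600$ for orders $2$, $4$ and $8$. These are the known exact values.

*Proof of Theorem 1.* Put $w(s)=h(s)/(2^ss!)^2$. Lemma 3 becomes
$$w(2s)\ \ge\ \frac{s!}{4s-2}\,w(s)^2\ \ge\ (s/8)^s\,w(s)^2,$$
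where we used $s!\ge(s/e)^s$ and $4s-2\le(5/2)^s$. When $h(s)>0$, put $\phi(s)=\frac1s\log w(s)$. Then
$$\phi(2s)\ge\phi(s)+\tfrac12(\log s-3).\tag{1}$$

The signed row permutations of one Hadamard matrix are all distinct, so $h(m)\ge2^mm!$. Hence $\phi(m)\ge-1-\log m$. Apply (1) for $s=m,2m,\dots,2^{k-1}m$, and use $\log n=k+\log m$:
$$\begin{aligned}
\phi(n)&\ge-1-\log m+\frac k2\log m+\frac{k^2-7k}{4}\\
&\ge\frac14(\log^2n-\log^2m)-\frac74\log n-1 .
\end{aligned}$$
Also $\frac1n\log\big((2^nn!)^2\big)\ge2\log n+2-2\log e\ge 2\log n-1$. Adding the two estimates gives
$$\frac{\log h(n)}n\ \ge\ \frac14(\log^2n-\log^2m)+\frac14\log n-2 .$$
For $n\ge256$ we have $\frac14\log n-2\ge0$. Finally, $\log^2n-\log^2m=k(\log n+\log m)\ge k\log n$. ∎

## 3. The upper bound

We reveal the rows of a random Hadamard matrix one at a time. We show that, while the next row still has large entropy, orthogonality modulo a suitable prime forces that entropy to fall quickly.

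### 3.1 Tools and notation

We use two known theorems. In both, $C_0$ is an absolute constant, $K\ge2$, and $S$ is a finite nonempty subset of an abelian group.

**Balog–Szemerédi–Gowers theorem** (see [9]). If $a-b=c-d$ has at least $|S|^3/K$ solutions in $S$, then some $S'\subseteq S$ satisfies $|S'|\ge K^{-C_0}|S|$ and $|S'+S'|\le K^{C_0}|S'|$.

**Polynomial Freiman–Ruzsa theorem** (Gowers, Green, Manners and Tao [8]). If $S$ lies in a vector space over $\mathbb F_p$ and $|S+S|\le K|S|$, then $S$ is covered by at most $(2K)^{C_0p^3}$ cosets of a subspace of size at most $|S|$.

Three further ideas are borrowed. Lemma 4 is a version of the standard decomposition into spread pieces, as in the density-restoring partitions of Göös, Pitassi and Watson. Lemma 5 uses the polynomial method for few-distance sets of Koornwinder and of Larman, Rogers and Seidel. The chain of spectra in Lemma 6 adapts the approximate-duality argument of Ben-Sasson, Lovett and Ron-Zewi [10].

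Throughout this section $n$ is sufficiently large, and all implied constants are absolute. Let $\ell$ be the largest integer with $2\cdot4^\ell\le(\log n)^{1/10}$. By Bertrand's postulate, choose a prime $p$ with $4^\ell<p<2\cdot4^\ell$. Then
$$\ell=\Theta(\log\log n),\qquad p^{10}\le\log n,\qquad \log p\le3\ell .$$
We regard $\{\pm1\}^n$ also as a subset of $\mathbb F_p^n$.

A *flat* is an affine subspace of $\mathbb F_p^n$. For flats $F,F'$ with direction spaces $V,V'$, let $r(F,F')$ be the rank of the dot product on $V\times V'$.

A probability measure $\mu$ supported in a flat $F$ is *spread on $F$* if every subflat of codimension $d$ in $F$ has measure at most $2^{-d/p}$, for every $d$. We write $\mathbf H$ for entropy and $D$ for relative entropy.

### 3.2 Three lemmas

**Lemma 4.** Let $\mu$ be a probability measure on $\mathbb F_p^n$. Its support can be partitioned into sets $P_1,P_2,\dots$, contained in flats $F_1,F_2,\dots$, so that each $\mu_j=\mu(\cdot\mid P_j)$ is spread on $F_j$ and
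$$\sum_j\mu(P_j)\log|P_j|\ \ge\ \mathbf H(\mu)-\frac np-2 .$$

*Proof.* Let $R$ be the part of the support not yet covered. Choose a flat $F_j$ maximizing $\mu(R\cap F_j)\,2^{-(\dim F_j)/p}$, and put $P_j=R\cap F_j$. Repeat until $R$ is empty.

Comparison with subflats shows that $\mu_j$ is spread on $F_j$. Comparison with the whole space gives $\mu(P_j)\ge2^{-n/p}\mu(R)$.

Let $J$ be the index of the piece containing a $\mu$-random point. Then $\Pr(J>j)\le(1-2^{-n/p})^j$, so $\mathbb EJ\le2^{n/p}$. Among distributions on the positive integers with a given mean, the geometric one has the largest entropy. Hence $\mathbf H(J)\le\log(e\,\mathbb EJ)\le n/p+2$. The lemma follows from
$$\mathbf H(\mu)\le\mathbf H(J)+\sum_j\mu(P_j)\log|P_j|.\qquad∎$$

**Lemma 5.** If a nonempty set $P\subseteq\{\pm1\}^n$ lies in a flat $F$, then
$$r(F,F)\ \ge\ \frac13\left(\log|P|-\frac{2n}{\ell}\right).$$

*Proof.* Let $V$ be the direction space of $F$, and put $r=r(F,F)$. The subspace $V_0=V\cap V^\perp$ has codimension $r$ in $V$. Define sets of integer vectors
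$$P^*=\Big\{\tfrac12(x+\mathbf 1):x\in P\Big\}\subseteq\{0,1\}^n,\qquad T=\Big\{\sum_{i=0}^{\ell-1}2^iy_i:\ y_i\in P^*\Big\}.$$
Uniqueness of binary expansions gives $|T|=|P|^\ell$. Modulo $p$, the set $T$ lies in one coset of $V$. So some $T'\subseteq T$ with $|T'|\ge|P|^\ell p^{-r}$ lies, modulo $p$, in one coset of $V_0$.

For distinct $y,z\in T'$, the integer $\|y-z\|^2$ is then a positive multiple of $p$. It is smaller than $4^\ell n<pn$. Hence, for $y\in T'$, the real polynomial
$$f_y(x)=\prod_{j=1}^{n-1}\big(\|x-y\|^2-jp\big)$$
vanishes on $T'\setminus\{y\}$ but not at $y$. These polynomials are therefore linearly independent.

Each $f_y$ is a polynomial of degree at most $n-1$ in the $n+1$ functions $x_1,\dots,x_n,\|x\|^2$. Thus $|T'|\le\binom{2n}{n-1}\le4^n$, and
$$\ell\log|P|\le r\log p+2n\le3\ell r+2n.\qquad∎$$

**Lemma 6.** Let $\mu,\mu'$ be spread on flats $F,F'$ with $r(F,F')\ge n/p$. If $x\sim\mu$ and $y\sim\mu'$ are independent, then $\Pr(x\cdot y=0)\le3/p$.

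*Proof.* Write $F=x_0+V$, and let $\omega$ be a primitive complex $p$-th root of unity. For $\xi$ in the dual space $V^*$, put
$$f(\xi)=\mathbb E_{x\sim\mu}\,\omega^{\xi(x-x_0)}.$$
Let $\beta_j=2(2p)^{-2^j}$, so that $\beta_0=1/p$ and $\beta_{j+1}=\beta_j^2/2$. The sets $S_j=\{\xi:|f(\xi)|\ge\beta_j\}$ contain $0$ and increase with $j$. Steps 1 and 2 will show that
$$\log|S_0|\le n/p^3.\tag{2}$$

*Step 1: some $S_j$ has additive structure.* Let $t=\lfloor\frac12\log n\rfloor$. Since $1\le|S_0|\le|S_t|\le p^n$, there is $j<t$ with $|S_{j+1}|\le p^{n/t}|S_j|$. Put $S=S_j$ and $\beta=\beta_j$. Note that $\log(1/\beta)\le\sqrt n\log(2p)$.

Choose complex numbers $c_\xi$ of modulus one with $c_\xi f(\xi)=|f(\xi)|$. By Cauchy–Schwarz,
$$\beta^2|S|^2\le\mathbb E_x\Big|\sum_{\xi\in S}c_\xi\,\omega^{\xi(x-x_0)}\Big|^2\le\sum_{\xi,\xi'\in S}|f(\xi-\xi')|.$$
Since $|f|\le1$, at least $\beta^2|S|^2/2$ pairs satisfy $\xi-\xi'\in S_{j+1}$. By Cauchy–Schwarz again, the number of solutions of $a-b=c-d$ in $S$ is at least
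$$\frac{\beta^4|S|^4}{4|S_{j+1}|}\ge\frac{|S|^3}{K},\qquad\text{where } K=4\beta^{-4}p^{n/t}.$$
Here $\log K=O(n\log p/\log n)=O(n/p^9)$.

Apply the two quoted theorems in turn, and take the coset containing the most points of $S$. We obtain a subspace $W\le V^*$, an element $\xi_0$ and a number $\Lambda$ such that
$$|W|\le|S|,\qquad |S\cap(\xi_0+W)|\ge|S|/\Lambda,\qquad\log\Lambda=O(n/p^6).\tag{3}$$

*Step 2: $W$ is small.* Let $d=\dim W$. Partition $F$ into the subflats $\Phi$ of codimension $d$ on which all the functions $x\mapsto\xi(x-x_0)$, $\xi\in W$, are constant. Different subflats give different characters $\chi_\Phi(\xi)=\omega^{\xi(x-x_0)}$ of $W$, where $x\in\Phi$. For $\xi\in W$,
$$f(\xi_0+\xi)=\sum_\Phi g_\Phi\,\chi_\Phi(\xi),\qquad g_\Phi=\sum_{x\in\Phi}\mu(x)\,\omega^{\xi_0(x-x_0)} .$$
Clearly $|g_\Phi|\le\mu(\Phi)$. By (3), Parseval's identity and spreadness,
$$\frac{\beta^2}{\Lambda}\le\frac1{|W|}\sum_{\xi\in W}|f(\xi_0+\xi)|^2=\sum_\Phi|g_\Phi|^2\le\max_\Phi\mu(\Phi)\le2^{-d/p}.$$
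Thus $d\le p\log(\Lambda/\beta^2)=O(n/p^5)$. By (3), $|S_0|\le|S|\le\Lambda p^d$. Hence $\log|S_0|=O(n/p^4)$, which proves (2) because $p\to\infty$.

*Step 3: conclusion.* For $y\in F'$, define $\xi_y\in V^*$ by $\xi_y(v)=v\cdot y$. The affine map $y\mapsto\xi_y$ has rank $r(F,F')\ge n/p$. Since $\mu'$ is spread, each fibre has $\mu'$-measure at most $2^{-n/p^2}$.

Call $y$ *bad* if $c\,\xi_y\in S_0$ for some nonzero $c\in\mathbb F_p$. By (2), the bad points have total measure at most $p\,2^{n/p^3-n/p^2}\le1/p$. For every other $y$,
$$\Pr_x(x\cdot y=0)=\frac1p\sum_{c\in\mathbb F_p}\mathbb E_x\,\omega^{c\,x\cdot y}\le\frac1p\sum_{c\in\mathbb F_p}|f(c\,\xi_y)|\le\frac2p .$$
Adding the two contributions proves the lemma. ∎

### 3.3 The entropy decrement

Assume $h(n)>0$. Let $X_1,\dots,X_n$ be the rows of a uniformly random Hadamard matrix, and put
$$\eta_i=\frac1n\,\mathbf H(X_{i+1}\mid X_1,\dots,X_i)\qquad(0\le i<n).$$
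The rows are exchangeable, so $1\ge\eta_0\ge\eta_1\ge\dots\ge0$. By the chain rule,
$$\log h(n)=n\sum_{i=0}^{n-1}\eta_i.\tag{4}$$

**Lemma 7.** If $i\le n/2$ and $\eta_i\ge6/\ell$, then
$$\eta_i-\eta_{i+1}\ \ge\ \frac{\ell\,\eta_i^2}{400\,n}.$$

*Proof.* Let $Z=(X_1,\dots,X_i)$. Given $Z=z$, the remaining rows are exchangeable and have a common law $\mu^z$. For each $z$, fix a partition of the support of $\mu^z$ as in Lemma 4.

For $a>i$, let $F(a)$ be the flat attached to the piece containing $X_a$, and put $\rho_a=r(F(a),F(a))$. We have $\mathbb E\,\mathbf H(\mu^Z)=n\eta_i$ and $n/p+2\le n/\ell$. So Lemmas 4 and 5 give
$$\mathbb E\rho_a\ge\frac13\Big(n\eta_i-\frac np-2-\frac{2n}\ell\Big)\ge\frac13\Big(n\eta_i-\frac{3n}{\ell}\Big)\ge\frac{n\eta_i}6.\tag{5}$$

Call distinct indices $a,b>i$ *linked* if $r(F(a),F(b))\ge n/p$. By exchangeability, this event has the same probability $q$ for every pair.

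*Linked pairs are frequent.* Let $k=\lceil24/\eta_i\rceil$. Then $k\le25/\eta_i<5\ell$, so $k^2\le p$ and $i+k\le n$. Among the indices $i+1,\dots,i+k$, let $U$ be the set of those linked to none of the others.

Concatenate bases of the direction spaces of $F(a)$, $a\in U$. The Gram matrix of this list over $\mathbb F_p$ has rank at most $n$. Its diagonal blocks have ranks $\rho_a$, and each off-diagonal block has rank less than $n/p$. Subtracting the off-diagonal blocks one at a time gives
$$\sum_{a\in U}\rho_a\le n+k^2n/p\le2n .$$
The expected number of the $k$ indices lying outside $U$ is at most $k^2q$, and always $\rho_a\le n$. Together with (5), this yields
$$4n\le\mathbb E\sum_{a=i+1}^{i+k}\rho_a\le2n+k^2qn .$$
Therefore
$$q\ge2/k^2\ge\eta_i^2/400.\tag{6}$$

*Linked pairs cost entropy.* Let $\nu^z$ be the law of $(X_{i+1},X_{i+2})$ given $Z=z$. By exchangeability,
$$n(\eta_i-\eta_{i+1})=I(X_{i+1};X_{i+2}\mid Z)=\mathbb E\,D(\nu^Z\,\|\,\mu^Z\otimes\mu^Z).$$
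Fix $z$ and omit it from the notation. The chain rule for relative entropy gives
$$D(\nu\,\|\,\mu\otimes\mu)\ge\sum_{j,j'}\nu(P_j\times P_{j'})\;D\big(\nu(\cdot\mid P_j\times P_{j'})\,\big\|\,\mu_j\otimes\mu_{j'}\big),$$
where the sum is over cells of positive $\nu$-measure. All terms are nonnegative.

The measure $\nu$ is supported on $\{x\cdot y=0\}$, because distinct rows are orthogonal. If $r(F_j,F_{j'})\ge n/p$, this set has $(\mu_j\otimes\mu_{j'})$-measure at most $3/p$ by Lemma 6. The corresponding relative entropy is then at least $\log(p/3)\ge\ell$.

Averaging over $z$ gives $n(\eta_i-\eta_{i+1})\ge q\ell$. Now apply (6). ∎

*Proof of Theorem 2.* We claim that
$$\eta_i\le\frac{400\,n}{\ell\, i}\qquad(1\le i\le n/2).\tag{7}$$
This is clear if $\eta_i<6/\ell$. Otherwise Lemma 7 applies to every $j<i$, and
$$\frac1{\eta_{j+1}}-\frac1{\eta_j}\ge\frac{\eta_j-\eta_{j+1}}{\eta_j^2}\ge\frac{\ell}{400\,n}.$$
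Summing over $j<i$ proves (7).

Use $\eta_i\le1$ for $i\le n/\ell$, and (7) for larger $i$. By (4) and monotonicity,
$$\log h(n)\le2n\sum_{0\le i<n/2}\eta_i\le2n\Big(1+\frac n\ell+\frac{400\,n}{\ell}\sum_{n/\ell<i<n/2}\frac1i\Big)=O\Big(\frac{n^2\log\ell}{\ell}\Big).$$
Since $\ell=\Theta(\log\log n)$, the theorem follows. ∎

## 4. Conclusion

For powers of two $n\to\infty$, we have proved
$$\tfrac14\,n\log^2n\ \le\ \log h(n)\ \le\ \frac{n^2}{(\log\log n)^{1-o(1)}} .$$
The lower bound refutes the conjecture of Ferber, Jain and Zhao. The upper bound holds for all large orders and answers their weaker question. The true order of $\log h(n)$ remains open.

## References

1. D. S. Krotov, S. V. Avgustinovich, On the number of 1-perfect binary codes: a lower bound, *IEEE Trans. Inform. Theory* 54 (2008).
2. A. Ferber, V. Jain, Y. Zhao, On the number of Hadamard matrices via anti-concentration, *Combin. Probab. Comput.* 31 (2022).
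3. W. de Launey, D. A. Levin, A Fourier-analytic approach to counting partial Hadamard matrices, *Cryptogr. Commun.* 2 (2010).
4. D. Jungnickel, The number of designs with classical parameters grows exponentially, *Geom. Dedicata* 16 (1984).
5. W. M. Kantor, Automorphisms and isomorphisms of symmetric and affine designs, *J. Algebraic Combin.* 3 (1994).
6. C. Lam, S. Lam, V. D. Tonchev, Bounds on the number of affine, symmetric, and Hadamard designs and matrices, *J. Combin. Theory Ser. A* 92 (2000).
7. E. Merchant, Exponentially many Hadamard designs, *Des. Codes Cryptogr.* 38 (2006).
8. W. T. Gowers, B. Green, F. Manners, T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.
9. T. Tao, V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006, §2.5.
10. E. Ben-Sasson, S. Lovett, N. Ron-Zewi, An additive combinatorics approach relating rank to communication complexity, *J. ACM* 61 (2014).
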